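# The R-matrix and Drinfeld presentations in types B and D from one linear equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Gauss decomposition identifies the R-matrix and Drinfeld presentations of $U_q(\widehat{\mathfrak o}_N)$, for all $N\ge3$ and arbitrary central charge. The proof rests on one linear equation for the $L$-operators. It needs no product formula for the universal R-matrix, no classical limit or dimension count, and no computation of relations between Gauss coordinates.

## 1. Previous results and what is new

Ding and Frenkel [DF] identified the R-matrix presentation [RS, FR] of a quantum affine algebra with its Drinfeld presentation in type A. For types B and D we know two proofs.

* Jing, Liu and Molev [JLM] verify the Drinfeld relations for the Gauss coordinates, using rank reduction and long calculations in low rank. They invert the resulting map with the Khoroshkin–Tolstoy–Damiani product formula for the universal R-matrix [KT, Da1]. Several steps are taken from their type C paper [JLM-C]. Hong and Tsymbaliuk [HT] recently extended the rank reduction to the orthosymplectic case.
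* Hayaishi and Miki [HM] proved an equivalent theorem earlier, in other conventions and for $N\ge7$. Theirs is the simplest previous proof we know. For injectivity they degenerate the relations to a classical $r$-matrix presentation of the nilpotent subalgebra, and compare dimensions with Kostant's partition function. For the Gauss coordinates they derive the product formula from convex PBW bases, the orthogonality of these bases, and the pairing of imaginary root vectors.

Both proofs also use Beck's isomorphism between the Drinfeld and Drinfeld–Jimbo presentations, and the existence of the universal R-matrix.

**The new contribution is a proof from these two common inputs alone**, together with textbook facts and the Yang–Baxter equation. All quoted results are stated in Sections 2 and 3, and none concerns the structure of the R-matrix algebra. The other ingredients listed above are replaced by three observations about an equation $\sigma(x)L=L\tau(x)$, where $\sigma$ and $\tau$ come from the coproduct and its opposite.

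1. Applied to a Drinfeld–Jimbo relator $x$, the equation forces $x=0$.
2. Together with orthogonality, the equation determines $L$. This gives an inverse homomorphism.
3. If $x$ is a Cartan loop generator of degree $\pm1$, then $\sigma(x)$ is lower triangular and $\tau(x)$ is upper triangular. The Gauss factors of $L$ must therefore diagonalize them, and this identifies the Drinfeld currents.

Determining an R-matrix by linear intertwining equations goes back to Jimbo [Ji]. Reading Chevalley generators off $L$-operators goes back to [FRT, RS]. Observation 3 is related to the role of the Gauss factors as twists of the coproduct [DK], and to the construction of the triangular factor of the Yangian R-matrix in [GTW].

## 2. The theorem

Let $N\ge3$, with $N=2n+1$ in type B and $N=2n$ in type D. The ground field $\mathbb K$ is $\mathbb C(q^{1/2})$, with $(q^{1/2}+q^{-1/2})^{1/2}$ adjoined in type B. Put $a'=N+1-a$ and $\xi=q^{2-N}$.

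Let $\epsilon_1,\dots,\epsilon_n$ be orthonormal, and put $\bar a=N/2-a$ for $a\le n$. Extend these by $\epsilon_{a'}=-\epsilon_a$ and $\overline{a'}=-\bar a$, so that both vanish at the middle index in type B.

For $1\le i\le n$ put $(a_i,b_i)=(i,i+1)$, except that $(a_n,b_n)=(n-1,n+1)$ in type D. Set
$$\alpha_i=\epsilon_{a_i}-\epsilon_{b_i},\qquad A_{ij}=\frac{2(\alpha_i,\alpha_j)}{(\alpha_i,\alpha_i)},\qquad q_i=q^{(\alpha_i,\alpha_i)/2},\qquad \hbar_i=q_i-q_i^{-1}.$$
Let $[m]_i=(q_i^m-q_i^{-m})/\hbar_i$. Put $s_i=1$ if $q_i=q$, and $s_i=[2]_i^{1/2}$ otherwise. We write $\gamma$ for the central element $q^c$, and $u_\pm=u\gamma^{\pm1/2}$.

### The Drinfeld presentation

The algebra $U^{\rm Dr}$ has generators $x^\pm_{i,l}$ ($l\in\mathbb Z$), $\eta_{i,m}$ ($m\neq0$), $k_i^{\pm1}$, and central $\gamma^{\pm1/2}$. The $\eta_{i,m}$ are called $a_{i,m}$ in [JLM]. Put $x_i^\pm(u)=\sum_l x^\pm_{i,l}u^{-l}$ and
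$$\psi_i(u)=\sum_l\psi_{i,l}u^{-l}=k_i\exp\Big(\hbar_i\sum_{m>0}\eta_{i,m}u^{-m}\Big),$$
$$\varphi_i(u)=\sum_l\varphi_{i,l}u^{-l}=k_i^{-1}\exp\Big(-\hbar_i\sum_{m>0}\eta_{i,-m}u^{m}\Big).$$
The $k_i$ commute with each other and with the $\eta_{j,m}$, and
$$k_ix^\pm_{j,l}k_i^{-1}=q_i^{\pm A_{ij}}x^\pm_{j,l},\qquad [\eta_{i,m},\eta_{j,l}]=\delta_{m,-l}\frac{[mA_{ij}]_i}{m}\,\frac{\gamma^m-\gamma^{-m}}{\hbar_j},$$
$$[\eta_{i,m},x^\pm_{j,l}]=\pm\frac{[mA_{ij}]_i}{m}\gamma^{\mp|m|/2}x^\pm_{j,m+l},\tag{D1}$$
$$x^\pm_{i,m+1}x^\pm_{j,l}-q_i^{\pm A_{ij}}x^\pm_{j,l}x^\pm_{i,m+1}=q_i^{\pm A_{ij}}x^\pm_{i,m}x^\pm_{j,l+1}-x^\pm_{j,l+1}x^\pm_{i,m},\tag{D2}$$
$$\hbar_i[x^+_{i,m},x^-_{j,l}]=\delta_{ij}\big(\gamma^{(m-l)/2}\psi_{i,m+l}-\gamma^{(l-m)/2}\varphi_{i,m+l}\big).\tag{D3}$$
Finally, for $i\ne j$ and $r=1-A_{ij}$,
$$\operatorname{Sym}_{m_1,\dots,m_r}\sum_{k=0}^r(-1)^k{r\brack k}_{q_i}x^\pm_{i,m_1}\cdots x^\pm_{i,m_k}\,x^\pm_{j,l}\,x^\pm_{i,m_{k+1}}\cdots x^\pm_{i,m_r}=0.$$

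### The R-matrix presentation

Let $V=\mathbb K^N$, with basis $v_a$ and matrix units $e_{ab}$. Put $\Pi=\sum_{a,b}q^{-(\epsilon_a,\epsilon_b)}e_{aa}\otimes e_{bb}$ and
$$R(u)=g(u)\Big(\Pi-(q-q^{-1})\sum_{(a,b,r)}u^r\big(e_{ba}-\xi^{-r}q^{\bar a-\bar b}e_{a'b'}\big)\otimes e_{ab}\Big).\tag{1}$$
The sum is over triples with $r>0$, or with $r=0$ and $a<b$. The series $g(u)\in1+u\mathbb K[[u]]$ is determined by
$$g(u)g(u\xi)=\frac{(1-u)^2}{(1-q^2u)(1-q^{-2}u)}.\tag{2}$$
This matrix satisfies the Yang–Baxter equation [Ji]:
$$R_{12}(u)R_{13}(uz)R_{23}(z)=R_{23}(z)R_{13}(uz)R_{12}(u).$$
It is the R-matrix of [JLM] times the constant $q\xi^{-1}$, which does not affect the relations below. In their notation, $g(u)=f(u)(1-u)(1-u/\xi)$, and the bracket in (1) is $R-(q-q^{-1})\sum_{r\ge0}u^r(P-\xi^{-r}Q)$.

The algebra $A$ is generated by central $\gamma^{\pm1/2}$ and the coefficients of two matrices $L^\pm(u)=(l^\pm_{ab}(u))$ of power series in $u^{\pm1}$. The constant term $L^+[0]$ is lower triangular, $L^-[0]$ is upper triangular, and their diagonals are mutually inverse. In type B, $l^\pm_{n+1,n+1}[0]=1$. The other relations are
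$$\begin{aligned}R(u/z)L^\pm_1(u)L^\pm_2(z)&=L^\pm_2(z)L^\pm_1(u)R(u/z),\\ R(u\gamma/z)L^+_1(u)L^-_2(z)&=L^-_2(z)L^+_1(u)R(u\gamma^{-1}/z),\end{aligned}\tag{RLL}$$
$$L^\pm(u)\,D\,L^\pm(u\xi)^{\rm t}=D.\tag{O}$$
Here $D=\operatorname{diag}(q^{\bar a})$ and $e_{ab}^{\rm t}=e_{b'a'}$. Thus the $(c,d)$ entry of (O) reads
$$\sum_kq^{\bar k}\,l^\pm_{ck}(u)\,l^\pm_{d'k'}(u\xi)=\delta_{cd}\,q^{\bar c}.$$

Write $L^\pm=\mathcal F^\pm\mathcal H^\pm\mathcal E^\pm$, with $\mathcal F^\pm$ lower unitriangular, $\mathcal H^\pm=\operatorname{diag}(h_a^\pm)$ and $\mathcal E^\pm$ upper unitriangular. For $(a,b)=(a_i,b_i)$ put
$$X_i^+(u)=\mathcal E^+_{ab}(u_+)-\mathcal E^-_{ab}(u_-),\qquad X_i^-(u)=\mathcal F^+_{ba}(u_-)-\mathcal F^-_{ba}(u_+).$$

**Theorem.** *With $(a,b)=(a_i,b_i)$, the assignments $\gamma^{1/2}\mapsto\gamma^{1/2}$ and*
$$x_i^\pm(u)\mapsto\frac{X_i^\pm(uq^{a})}{\hbar_is_i},\qquad \psi_i(u)\mapsto h^-_{b}(uq^{a})\,h^-_{a}(uq^{a})^{-1},\qquad \varphi_i(u)\mapsto h^+_{b}(uq^{a})\,h^+_{a}(uq^{a})^{-1}$$
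*define an injective homomorphism $\iota:U^{\rm Dr}\to A$. In type B it is an isomorphism. In type D,*
$$A=\iota(U^{\rm Dr})\oplus\iota(U^{\rm Dr})\,t,\qquad t=l^+_{n-1,n-1}[0],\qquad t^2=\iota(k_{n-1}k_n),$$
*so $\iota$ is an isomorphism once $(k_{n-1}k_n)^{1/2}$ is adjoined.*

**Conventions.** This is the Main Theorem of [JLM], with two points made explicit.

First, the triangularity of $L^\pm[0]$ is misprinted there. We use the authors' correction, given in a footnote to the revised arXiv version of [JLM-C].

Second, the substitution $L^\pm\mapsto-L^\pm$ preserves their printed relations and fixes the image of $\iota$. Surjectivity therefore requires a convention. We use the ones in their proof: the middle constant term is $1$ in type B [JLM, Definition 2.1], and the square root is adjoined in type D [JLM, §§2.2, 5]. If the type B condition is dropped, the middle constant term is a central involution $t$, by Step 1 of Proposition 4 below. Multiplying $L^\pm$ by $t$ then identifies that algebra with $A\otimes\mathbb K[t]/(t^2-1)$.

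## 3. Standard facts

Let $\delta$ be the null root. Add the affine node $0$, with $(a_0,b_0)=(1',2)$. For $N=4$, where $\mathfrak o_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, add a second affine node with the pair $(1',3)$. In that case the facts below are applied to two commuting copies of $U_q(\widehat{\mathfrak{sl}}_2)$ with the same $\gamma$.

Put $r_i=1$ for affine nodes and $r_i=0$ otherwise. Set $\alpha_i=r_i\delta+\epsilon_{a_i}-\epsilon_{b_i}$, and define $A_{ij},q_i,\hbar_i,s_i$ as before. For every node, the triple $(a,b,r)=(a_i,b_i,r_i)$ satisfies
$$\xi^{-r}q^{\bar a-\bar b}=q_i,\qquad q^{(\epsilon_b,\epsilon_b)}=q_i^2/q,\qquad(\epsilon_a,\epsilon_b)=0.\tag{3}$$

### The Drinfeld–Jimbo algebra

Let $\widetilde U$ be generated by $E_i,F_i$, of weights $\alpha_i,-\alpha_i$, and by the group of elements $K_\lambda$ with $\lambda\in\sum_a\mathbb Z\epsilon_a+\frac12\mathbb Z\delta$. The only further relations are $K_\lambda xK_\lambda^{-1}=q^{(\lambda,\mu)}x$ for $x$ of weight $\mu$. Write
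$$K_i=K_{\alpha_i},\qquad t_a=K_{\epsilon_a},\qquad\gamma^{1/2}=K_{\delta/2},\qquad T=\operatorname{diag}(t_1,\dots,t_N).$$
This is a bialgebra, with $K_\lambda$ group-like and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
The Drinfeld–Jimbo algebra $U$ is its quotient by the relators $[E_i,F_j]-\delta_{ij}(K_i-K_i^{-1})/\hbar_i$ and the quantum Serre relators. It has the triangular decomposition $U=U^-\otimes U^0\otimes U^+$.

**(F1) The relators are skew-primitive** [Ja, Ch. 4]. Each relator $p$ has weight $\mu-\nu$ and satisfies
$$\Delta p=p\otimes K_\nu^{-1}+K_\mu\otimes p$$
in $\widetilde U\otimes\widetilde U$. Here $(\mu,\nu)$ is $(\alpha_i,\alpha_j)$, $(\beta,0)$ or $(0,\beta)$, with $\beta=\alpha_j+(1-A_{ij})\alpha_i$. In each case at least one of $\mu,\nu$ is not a multiple of $\delta$.

**(F2) Skew derivations** [L, 1.2.15, 3.1.5, 3.1.6]. For $y\in U^+_\lambda$ we have $\Delta y=\sum_{\mu+\nu=\lambda}y_{\mu,\nu}$ with $y_{\mu,\nu}\in U^+_\mu K_\nu\otimes U^+_\nu$. Define $\partial_jy$ by $y_{\alpha_j,\lambda-\alpha_j}=E_jK_{\lambda-\alpha_j}\otimes\partial_jy$. Then
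$$\hbar_j[y,F_j]+K_j^{-1}\partial_jy\in K_jU^+.$$
If $\lambda\ne0$ and all $\partial_jy$ vanish, then $y=0$.

**(F3) Beck's isomorphism** [B, Da2]. The algebra $U^{\rm Dr}$ is isomorphic to the subalgebra $U'\subset U$ generated by all $E_i,F_i,K_i^{\pm1}$ and $\gamma^{\pm1/2}$. Under this isomorphism $x^\pm_{i,l}$ has weight $\pm\alpha_i+l\delta$, and
$$x^+_{i,0}=E_i,\qquad x^-_{i,0}=F_i,\qquad k_i=K_i,$$
$$\gamma x^-_{i,1}\in K_iU^+,\qquad\gamma^{1/2}\eta_{i,1}\in U^+_\delta,\qquad\eta_{i,-1}=\Omega(\eta_{i,1}).$$
Here $\Omega$ is the anti-automorphism given by $E_i\leftrightarrow F_i$, $K_\lambda\mapsto K_{-\lambda}$ and $q^{1/2}\mapsto q^{-1/2}$.

By the triangular decomposition, $U=U'$ in type B and $U=U'\oplus U't_{n-1}$ in type D.

### The vector representation

Give $v_c$ the weight $-\epsilon_c$, so that $\pi(K_\lambda)v_c=q^{-(\lambda,\epsilon_c)}v_c$. With $(a,b)=(a_i,b_i)$, the vector representation of $U$ is
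$$\pi(E_i)=-s_i\Big(e_{ba}-\frac q{q_i}e_{a'b'}\Big),\qquad\pi(F_i)=-s_i\Big(e_{ab}-\frac{q_i}qe_{b'a'}\Big).$$
Put $\pi_u(x)=u^r\pi(x)$ if $\delta$ has coefficient $r$ in the weight of $x$.

By (3), the vector $w=\sum_cq^{\bar c}v_c\otimes v_{c'}$ spans a trivial submodule of $(\pi\otimes\pi_\xi)\circ\Delta$. Relation (O) says exactly that $L_1^\pm(u)L^\pm_2(u\xi)w=w$.

**(F4) The universal R-matrix** [Dr; FR; L, Ch. 4]. There are elements $\Theta_\mu\in U^+_\mu\otimes U^-_{-\mu}$, with $\Theta_0=1$ and $\Theta_{\alpha_i}=-\hbar_iE_i\otimes F_i$, that have the following properties. Let $r(\mu)$ be the coefficient of $\delta$ in $\mu$, and put
$$\mathcal R(u)=\sum_\mu u^{r(\mu)}\Theta_\mu\cdot q^{-\sum_{a\le n}\epsilon_a\otimes\epsilon_a}.$$
The last factor is formal. We use it only with a leg evaluated in $V$, where it becomes $T$. With $\gamma_2=1\otimes\gamma\otimes1$,
$$\mathcal R_{12}(u)\mathcal R_{13}(uz\gamma_2^{-1})\mathcal R_{23}(z)=\mathcal R_{23}(z)\mathcal R_{13}(uz\gamma_2)\mathcal R_{12}(u).$$
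If $\gamma$ acts as $1$ in the two legs produced by $\Delta$, then also
$$(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}.$$
We need no formula for the other $\Theta_\mu$.

As usual, define
$$\mathcal L^+(u)=(\pi\otimes1)\mathcal R(u_+),\qquad\mathcal L^-(u)=(1\otimes\pi)\mathcal R(u_+^{-1})^{-1},\qquad\rho(u)=(\pi\otimes\pi)\mathcal R(u).$$
Evaluating two of the three legs of the Yang–Baxter equation in $V$ shows that $\mathcal L^\pm$ satisfy (RLL), with $\rho$ in place of $R$. Evaluating the coproduct identities on $w$ shows that they satisfy (O).

## 4. The linear equation

Give the monomial $u^re_{cd}$ the weight $r\delta+\epsilon_d-\epsilon_c$, regardless of its coefficient. Products add weights, while $\pi_u$ and the transposition ${\rm t}$ preserve them.

Let the *height* be the linear form with $\operatorname{ht}\alpha_i=1$ for all nodes. For $a\le n$, the height of $\epsilon_a$ is $n+1-a$ in type B and $n-a$ in type D. Also $\operatorname{ht}\delta=2\operatorname{ht}\epsilon_1\ge2$.

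Consequently, the monomials $u^re_{cd}$ with $r>0$, or with $r=0$ and $c>d$, have nonnegative height. Among them:

* those of height $0$ are $ue_{11'}$ and, in type D, $e_{n'n}$;
* those of height $1$ are the monomials that occur in the $\pi_u(E_i)$.

The monomials $u^{-r}e_{dc}$ have the opposite weights.

In (1), the terms indexed by $(1',1,1)$ and, in type D, by $(n,n',0)$ vanish. By (3), the two terms of weight $\alpha_i$ in the first factor add up to $u^{r_i}$ times
$$(e_{ba}-q_ie_{a'b'})\otimes e_{ab}+(e_{a'b'}-q_ie_{ba})\otimes e_{b'a'}=s_i^{-2}\big(\pi(E_i)\otimes\pi(F_i)\big)\Pi.$$
Since $q-q^{-1}=s_i^2\hbar_i$, we get
$$R(z/u)=\Big(1-\sum_i\hbar_i\,\pi_z(E_i)\otimes\pi_u(F_i)+\cdots\Big)\Pi.\tag{4}$$
Each omitted term has some height $k\ge2$ in the first factor and height $-k$ in the second. By (F4), $\rho$ also has an expansion of this form.

Now fix a homomorphism $\widetilde U\to B$ to an algebra in which the image of $\gamma^{1/2}$ is central. We omit the homomorphism from the notation. Call a pair $L^\pm(u)\in\operatorname{Mat}_N(B)[[u^{\pm1}]]$ *standard* if
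$$\begin{aligned}L^+(u)&=\Big(1-\sum_i\hbar_iF_i\,\pi_{u_+}(E_i)+\cdots\Big)T,\\ L^-(u)&=T^{-1}\Big(1+\sum_i\hbar_iE_i\,\pi_{u_+}(F_i)+\cdots\Big),\end{aligned}\tag{5}$$
where the omitted terms have height at least $2$ and at most $-2$, respectively. The pair $\mathcal L^\pm$ is standard over $U$.

Define homomorphisms $\widetilde U\to\operatorname{Mat}_N(B)[u,u^{-1}]$ by
$$\sigma_u=(1\otimes\pi_u)\Delta,\qquad\tau_u=(1\otimes\pi_u)\Delta^{\rm op}.$$
Explicitly,
$$\begin{aligned}\sigma_u(E_i)&=E_i+K_i\pi_u(E_i),&\tau_u(E_i)&=E_i\pi(K_i)+\pi_u(E_i),\\ \sigma_u(F_i)&=F_i\pi(K_i)^{-1}+\pi_u(F_i),&\tau_u(F_i)&=F_i+K_i^{-1}\pi_u(F_i).\end{aligned}$$
For $x$ of weight $\mu$, comparison of entries gives
$$T^{-1}\pi_{u_+}(x)T=K_\mu\pi_{u_-}(x),\qquad\Pi\,\pi(x)_1=\pi(x)_1\,\pi(K_\mu^{-1})_2\,\Pi.\tag{6}$$
The second identity also holds with the subscripts $1$ and $2$ exchanged.

**Lemma 1.** *Suppose a standard pair satisfies (RLL) for a matrix of the form (4). Then*
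$$\sigma_{u_\pm}(x)\,L^\pm(u)=L^\pm(u)\,\tau_{u_\mp}(x)\qquad\text{for all }x\in\widetilde U.\tag{$*$}$$

*Proof.* It suffices to treat generators. Write $L=L^\pm(u)$. The relations with $L^+$ in the first factor are
$$R(z_+/u_\pm)L^+_1(z)L_2=L_2L^+_1(z)R(z_-/u_\mp).$$
Expand by weight in the first factor, whose variable is $z$. Weight $0$ gives $\Pi T_1L_2=L_2T_1\Pi$, which is $(*)$ for the $t_a$. With $e=\pi_{z_+}(E_i)_1$, weight $\alpha_i$ gives
$$\big(e\,\pi_{u_\pm}(F_i)_2\Pi+\Pi F_ie\big)T_1L_2=L_2\big(F_ieT_1+T_1\pi_{z_-}(E_i)_1\pi_{u_\mp}(F_i)_2\big)\Pi.$$
By (6) and the weight $0$ identity, this is
$$e\,\big(\sigma_{u_\pm}(F_i)L\big)_2\,T_1\Pi=e\,\big(L\tau_{u_\mp}(F_i)\big)_2\,T_1\Pi.$$
Hence $(*)$ holds for $F_i$.

The relations with $L^-$ in the second factor are
$$R(u_\pm/z_-)L_1L^-_2(z)=L^-_2(z)L_1R(u_\mp/z_+).$$
Expand in the second factor. Weight $0$ gives $\Pi L_1T_2^{-1}=T_2^{-1}L_1\Pi$. With $f=\pi_{z_+}(F_i)_2$, weight $-\alpha_i$ gives, after the same rearrangement,
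$$T_2^{-1}f\,\big(LE_i\pi(K_i)-K_i\pi_{u_\pm}(E_i)L\big)_1\Pi=T_2^{-1}f\,\big(E_iL-L\pi_{u_\mp}(E_i)\big)_1\Pi.$$
This is $(*)$ for $E_i$. ∎

**Lemma 2.** *Let two standard pairs for the same homomorphism $\widetilde U\to B$ satisfy $(*)$.*

(a) *If their matrices $L^\pm$ differ, the nonzero component of the difference with height closest to $0$ is $u^{\pm r}yT^{\pm1}$. Here $r\ge1$, and $y\in B$ commutes with all $t_a$.*

(b) *If both pairs satisfy (O), they are equal.*

*Proof.* We first note that a matrix over $\mathbb K$ commuting with all $\pi(F_i)$ is scalar. It preserves $\bigcap_{i=1}^n\ker\pi(F_i)=\mathbb Kv_1$, and $v_1$ generates $V$ under the $\pi(F_i)$ when the affine nodes are included. The same holds for the $\pi(E_i)$, using $v_N$. Expanding in a basis of $B$ extends both statements to matrices over $B$.

(a) Let $Y$ be the component in question. For $L^+$, subtract the two equations $(*)$ for $F_i$ and take the lowest height. With (6) this gives
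$$\pi_{u_+}(F_i)\,Y=Y\,K_i^{-1}\pi_{u_-}(F_i)=YT^{-1}\pi_{u_+}(F_i)\,T.$$
So $YT^{-1}$ commutes with all $\pi(F_i)$ and is scalar. For $L^-$, the highest component of $(*)$ for $E_i$ shows likewise that $TY$ commutes with all $\pi(E_i)$. Homogeneity leaves a single power of $u$. Equation $(*)$ for $t_a$ shows that its coefficient $y$ commutes with $t_a$.

(b) Subtract the two relations (O) and take the component with the height of $Y$. Since $T^{\rm t}=T^{-1}$, we get $(1+\xi^{\pm r})u^{\pm r}yD=0$. So $y=0$, a contradiction. ∎

The next fact is known [Ji, FR]. It is quoted in [JLM] and serves as the definition of $R$ in [HM]. We include a proof so that no conventions need to be matched.

**Lemma 3.** $\rho(u)=R(u)$.

*Proof.* Take $B=\operatorname{End}V$ with the homomorphism $\pi$. Regard $\rho$ and $R$ as matrices in their first factor, with entries in $B$. The pairs $\pi(\mathcal L^\pm)$ and $\big(R(u),R_{21}(u^{-1})^{-1}\big)$ are standard. Both satisfy $(*)$, by their Yang–Baxter equations and Lemma 1.

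If $\rho\ne R$, the lowest component of the difference is $u^ryT$ as in Lemma 2(a). The lowest component of $(*)$ for $E_i$ shows that $y$ commutes with $\pi(E_i)$. Since $v_1$ generates $V$ under these operators, it suffices to prove $yv_1=0$.

For $c\neq1$, the entry $\rho_{1'c'}$ kills $v_1$ by weight. So the $(1,1)$ entry of (O) gives $\rho_{11}(u)\rho_{1'1'}(u\xi)v_1=v_1$. By (1) and (2), we also have
$$R_{11}(u)R_{1'1'}(u\xi)v_1=g(u)g(u\xi)\,\frac{q^{-1}-qu}{1-u}\cdot\frac{q-q^{-1}u}{1-u}\,v_1=v_1.$$
Comparing coefficients of $u^r$ gives $(1+\xi^r)yv_1=0$. ∎

Thus $L^\pm\mapsto\mathcal L^\pm$ and $\gamma^{1/2}\mapsto\gamma^{1/2}$ define a homomorphism $\Phi:A\to U$.

**Proposition 4.** *$\Phi$ is an isomorphism.*

*Proof.* We construct its inverse.

*Step 1: the torus.* In $A$ put $t_a=l^+_{aa}[0]$. Both $R(0)$ and $L_1^+[0]$ are lower triangular in the first factor. Set $u=0$ in the relations (RLL) containing $L_1^+(u)$, and take the diagonal part in that factor. This gives
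$$t_a\,l^\pm_{cd}(z)\,t_a^{-1}=q^{(\epsilon_a,\epsilon_c-\epsilon_d)}\,l^\pm_{cd}(z).\tag{7}$$
In particular the $t_a$ commute. The constant diagonal terms of (O) give $t_at_{a'}=1$.

*Step 2: the Chevalley generators.* An off-diagonal term of height $0$ in $L^\pm$ has the form $xu^re_{cc'}$. The height $0$ part of the $(c,c')$ entry of (O) gives
$$q^{\bar c}\xi^r\,t_c^{\pm1}x+q^{-\bar c}\,xt_c^{\pm1}=0.$$
Since $t_cx=q^2xt_c$, we get $x=0$.

Let $(a,b,r)=(a_i,b_i,r_i)$. Write the weight $\alpha_i$ part of $L^+$ as $u^r(xe_{ba}+ye_{a'b'})T$. The $(b,a)$ entry of (O) gives
$$q^{\bar a}x+\xi^rq^{\bar b}\,t_byt_b^{-1}=0.$$
By (3) and (7), this says $y=-(q/q_i)x$.

Similarly, write the weight $-\alpha_i$ part of $L^-$ as $u^{-r}T^{-1}(xe_{ab}+ye_{b'a'})$. The $(a,b)$ entry of (O) gives $q^{\bar b}x+\xi^{-r}q^{\bar a}t_byt_b^{-1}=0$, so $y=-(q_i/q)x$.

These are the ratios of the entries of $\pi(E_i)$ and $\pi(F_i)$. Hence $L^\pm$ has the form (5) for unique elements $E_i,F_i\in A$. By (7), they define a homomorphism $\Psi:\widetilde U\to A$ for which $L^\pm$ is standard. By Lemma 1, $(*)$ holds.

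*Step 3: the relations.* Let $p$ be a relator as in (F1). Since $\pi(p)=0$, equation $(*)$ becomes
$$\Psi(p)\,\pi(K_\nu)^{-1}L^\pm(u)=L^\pm(u)\,\Psi(p)\,\pi(K_\mu).$$
Take the constant term of the $(a,a)$ entry, and use that $p$ has weight $\mu-\nu$. The two signs give
$$\big(q^{2(\nu,\epsilon_a)}-1\big)\Psi(p)=0,\qquad\big(q^{2(\mu,\epsilon_a)}-1\big)\Psi(p)=0.$$
For some $a$, one of these scalars is nonzero. So $\Psi(p)=0$, and $\Psi$ descends to $U$.

*Step 4: the maps are inverse.* Comparing the terms displayed in (5) gives $\Phi\Psi=\mathrm{id}$. The pairs $\Psi(\mathcal L^\pm)$ and $L^\pm$ are both standard, and both satisfy $(*)$ and (O). They are equal by Lemma 2(b). So $\Psi\Phi=\mathrm{id}$. ∎

## 5. The Gauss coordinates

Identify $A$ with $U$ by Proposition 4, and $U^{\rm Dr}$ with $U'$ by (F3). It remains to prove the formulas of the theorem as identities in $U$. From now on $1\le i,j\le n$.

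The following is a special case of a coproduct formula in [Da1]. We give the short proof.

**Lemma 5.** *For $\eta=\eta_{i,\pm1}$,*
$$\Delta\eta=\eta\otimes\gamma^{-1/2}+\gamma^{1/2}\otimes\eta+\sum y'\otimes y''.$$
*Modulo $\delta$, each $y''$ has a weight $\nu$ that is a nonempty sum of roots from $\alpha_1,\dots,\alpha_n$, and the corresponding $y'$ has weight $-\nu$.*

*Proof.* Put $y=\gamma^{1/2}\eta_{i,1}\in U^+_\delta$. By (D1) and (F3),
$$[y,F_j]=-[A_{ij}]_i\,\gamma x^-_{j,1}\in K_jU^+.$$
So (F2) and the triangular decomposition give $\partial_jy=0$ for $1\le j\le n$.

In each component $y_{\mu,\nu}$ of $\Delta y$, exactly one leg contains an affine generator. Suppose it is the second leg and $\mu\ne0$. By coassociativity, applying $\partial_j$ to the first leg gives zero for $1\le j\le n$. For an affine node it gives zero by weight. Thus $y_{\mu,\nu}=0$ by (F2).

The remaining components give the claim for $\eta_{i,1}$. The claim for $\eta_{i,-1}$ follows from $\Delta\Omega=(\Omega\otimes\Omega)\Delta^{\rm op}$. ∎

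**Proof of the theorem.** Write $(a,b)=(a_i,b_i)$, and let $m=\pm1$.

*Step 1: the spectral shifts.* The weights of $V$ are distinct, so $\pi(\eta_{i,m})$ is diagonal. Take the $(b,a)$ entry of (D1) with $j=i$ in $V$. Since $\pi(x^+_{i,0})_{ba}=-s_i\ne0$, there is $\zeta_i\in\mathbb K^\times$ such that
$$\pi(x^+_{i,l})v_a=-s_i\zeta_i^{\,l}v_b,\qquad\pi(\eta_{i,m})_{bb}-\pi(\eta_{i,m})_{aa}=[2]_i\,\zeta_i^{\,m}.\tag{8}$$

If $a_j=b_i$, then $q_i^{A_{ij}}=q^{-1}$, and every $\pi(x^+_{j,l})$ kills $v_{a_i}$ by weight. Apply (D2), with both mode indices zero, to $v_{a_i}$. It gives $\zeta_j=q^{-1}\zeta_i$.

For $\kappa\in\mathbb K^\times$, multiplying all $x^\pm_{i,l}$ and $\eta_{i,l}$ by $\kappa^l$ is an automorphism of $U^{\rm Dr}$. It multiplies each $\zeta_i$ by $\kappa$, fixes the zero modes and preserves Lemma 5. For $N=4$ the two nodes can be rescaled independently. After composing the embedding (F3) with such an automorphism, we may assume
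$$\zeta_i=q^{-a_i}\quad\text{for all }i.$$

*Step 2: the root currents.* Substitute the Gauss decomposition into $(*)$. Omitting superscripts, we obtain
$$\mathcal F^{-1}\sigma_{u_\pm}(x)\,\mathcal F=\mathcal H\,\mathcal E\,\tau_{u_\mp}(x)\,\mathcal E^{-1}\mathcal H^{-1}.\tag{9}$$
Take $x=\eta=\eta_{i,m}$. By Lemma 5, $\sigma=\sigma_u(\eta)$ is lower triangular and $\tau=\tau_u(\eta)$ is upper triangular. Their diagonal parts are
$$\sigma^0=\eta+\gamma^{1/2}u^m\pi(\eta),\qquad\tau^0=\eta+\gamma^{-1/2}u^m\pi(\eta).$$
The left side of (9) is lower triangular and the right side is upper triangular, so both are diagonal. After rescaling $u$, this says that for both signs
$$\sigma\,\mathcal F^\pm(u_\mp)=\mathcal F^\pm(u_\mp)\,\sigma^0,\qquad\mathcal E^\pm(u_\pm)\,\tau=\tau^0\,\mathcal E^\pm(u_\pm).$$

Take the $(b,a)$ entry of the first equation and the $(a,b)$ entry of the second:
$$\sigma_{ba}+\sigma_{bb}\,\mathcal F^\pm_{ba}(u_\mp)=\mathcal F^\pm_{ba}(u_\mp)\,\sigma_{aa},\qquad\tau_{ab}+\mathcal E^\pm_{ab}(u_\pm)\,\tau_{bb}=\tau_{aa}\,\mathcal E^\pm_{ab}(u_\pm).$$
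An index between $a$ and $b$ exists only for $i=n$ in type D. It contributes nothing, because $\operatorname{ht}(\epsilon_n-\epsilon_{n+1})=0$ and so $\sigma_{n+1,n}=\tau_{n,n+1}=0$ by Lemma 5.

Subtract the equations for the two signs and use (8). The result is
$$[\eta_{i,m},X_i^\pm(u)]=\pm[2]_i\,\gamma^{\mp1/2}(\zeta_iu)^m\,X_i^\pm(u)\qquad(m=1,-1).$$
These two recursions determine a series from its constant term. By (D1), the series $x_i^\pm(\zeta_iu)$ satisfies the same recursions. By (5), the constant terms of $X_i^+$ and $X_i^-$ are $\hbar_is_iE_i$ and $\hbar_is_iF_i$. Therefore
$$X_i^\pm(u)=\hbar_is_i\,x_i^\pm(\zeta_iu).\tag{10}$$

Since $\mathcal F^-_{ba}$ has no constant term, it follows that
$$\mathcal F^+_{ba}(u)=\hbar_is_i\sum_{l\le0}\gamma^{-l/2}x^-_{i,l}(\zeta_iu)^{-l},\qquad\mathcal F^-_{ba}(u)=-\hbar_is_i\sum_{l>0}\gamma^{l/2}x^-_{i,l}(\zeta_iu)^{-l}.\tag{11}$$

*Step 3: the Cartan currents.* Take $x=E_i$ in (9) and compare $(b,a)$ entries.

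The only nonzero entry of $\tau_u(E_i)$ in rows $\ge b$ and columns $\le a$ is the entry $-s_i$ at $(b,a)$. So the right side gives $-s_ih_bh_a^{-1}$.

The left side is
$$E_i+\mathcal F^{-1}\big([E_i,\mathcal F]+K_i\pi(E_i)\mathcal F\big),$$
and its $(b,a)$ entry is $[E_i,\mathcal F_{ba}]-s_iK_i$. For $i=n$ in type D, the intermediate index contributes a multiple of $[E_n,\mathcal F_{n,n-1}]$, which vanishes by (11) and (D3). Hence
$$h^\pm_b(u)\,h^\pm_a(u)^{-1}=K_i-s_i^{-1}[E_i,\mathcal F^\pm_{ba}(u)].$$
Insert (11), and use (D3) in the form $\hbar_i[E_i,x^-_{i,l}]=\gamma^{-l/2}\psi_{i,l}-\gamma^{l/2}\varphi_{i,l}$. This gives
$$h^+_b(u)\,h^+_a(u)^{-1}=\varphi_i(\zeta_iu),\qquad h^-_b(u)\,h^-_a(u)^{-1}=\psi_i(\zeta_iu).\tag{12}$$

Since $\zeta_i=q^{-a_i}$, equations (10) and (12) say that the embedding $U^{\rm Dr}\cong U'\subset U\cong A$ is given by the formulas of the theorem. Finally, $U=U'$ in type B, while in type D we have $U=U'\oplus U't_{n-1}$ and $t_{n-1}^2=K_{n-1}K_n$. ∎
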